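\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\FCC}{\mathrm{FCC}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{A Short Proof of the Local Partial Clique Cover Bound for Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In index coding, a broadcaster serves $n$ clients, each of which wants one message and already holds some of the others. Agarwal, Flodin and Mazumdar bounded the optimal broadcast rate by a linear program that combines local coloring with covers by partial cliques. Their proof builds a product of maximum distance separable (MDS) matrices and controls its minors by a determinant calculation. We give a short, self-contained proof that uses neither MDS codes nor determinants. It applies one elementary fact twice: a few subspaces of dimension at most $d$ can all be mapped injectively into a $d$-dimensional space by a single linear map. The proof treats the integer and fractional programs together, works over every finite field with at least $n$ elements, and also yields the recursive form of the bound.
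\end{abstract}

\section{Introduction}

Index coding, introduced by Birk and Kol \cite{BK}, asks how much a broadcaster can save when its clients already know some of each other's data. An instance is a directed graph $\G$ without loops, called the side information graph, on a set $V$ of $n$ clients. Client $v$ wants a message from an alphabet $\Sigma$ and knows the messages of its out-neighbors. An index code is a function of all $n$ messages from which each client, using what it knows, can always recover its own message. If the function takes values in a set $Z$, its rate is $\log|Z|/\log|\Sigma|$. The broadcast rate $\Ind(\G)$ is the infimum of the rates of all index codes, over all alphabets.

A code is \textbf{vector linear} over a finite field $\F$ if the messages lie in $\F^\ell$ and the encoder is a linear map into $\F^L$. Its rate is then $L/\ell$. It is \textbf{scalar linear} if $\ell=1$.

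\subsection{Related Work}

Birk and Kol \cite{BK} obtained codes from covers of $\G$ by cliques and by partial cliques. Blasiak, Kleinberg and Lubetzky \cite{BKL} used fractional clique covers. Shanmugam, Dimakis and Langberg \cite{SDL} showed that it is enough to pay for the cliques that interfere with a single worst-case client, which gives the local chromatic number bound. Arbabjolfaei and Kim \cite{AK} combined local coloring with partial cliques and introduced a recursive version.

Agarwal and Mazumdar \cite{AM}, and then Agarwal, Flodin and Mazumdar \cite[Theorem 8]{AFM}, strengthened this combination. In their bound, a partial clique never costs a client more than the number of its messages that the client lacks. This is the theorem we reprove, and theirs is the only proof of it that we know. It places an MDS code on each partial clique and a further MDS code on top. The work lies in choosing Vandermonde parameters, one block after another, so that certain minors of the product are nonzero. The fractional case is then treated by a second construction using tensor products.

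We keep their two layers of encoding, and we clear denominators by repeating sets as in \cite{BKL,SDL}. Our one tool, Lemma~\ref{lem:project}, is folklore. In dual form it is the argument that a packet innovative for every receiver exists when the field has at least as many elements as there are receivers \cite{JSC,DFT}; see \cite[Theorem 4]{SHKS}. The closest use of this kind of idea in index coding that we know is by Attias and Haviv \cite{AH}. By a probabilistic argument, they bound the scalar linear rate of an undirected graph, up to an additive logarithmic term, by the largest dimension spanned on a closed neighborhood in an orthogonal representation of the complement.

\subsection{Contributions}

The simplification comes from asking less of the outer code. It need not keep all small sets of columns independent. It only has to be injective on $n$ subspaces, one for each client, and the constraints of the linear program are upper bounds on the dimensions of these subspaces. The inner codes need a property of the same kind, so one counting lemma supplies both layers.

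Since the number of subspaces is at most $n$ however finely the messages are split, the fractional case needs no extra argument, and any field of size $q\ge n$ will do. This also gives an explicit form of the $O(n)$ field size that \cite[Section V-A]{AFM} states, with a brief justification, for the integer program.

Section~\ref{sec:defs} fixes notation and Section~\ref{sec:results} states the results. Section~\ref{sec:codes} proves the main theorem and its recursive form. Section~\ref{sec:approx}, which is not needed for these, gives a short proof of the approximation guarantee of \cite{AFM} for $k$-colorable graphs. Section~\ref{sec:further} lists two questions.

\section{Prerequisites}
\label{sec:defs}

We use the following notation.
\begin{itemize}
\item $N(v)$ is the set of out-neighbors of $v$, and $U_v=V\setminus N(v)$ is the set of clients whose messages $v$ does not know. In particular, $v\in U_v$.
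\item $\K$ is the family of nonempty subsets of $V$, and $\G|_S$ is the subgraph induced on $S\in\K$.
\item A set $S\in\K$ is a \textbf{$k$-partial clique} if the minimum out-degree of $\G|_S$ is $|S|-k-1$. Writing $k_S$ for this value of $k$, we have
\begin{equation}\label{eq:kS}
k_S+1=\max_{v\in S}|S\cap U_v|.
\end{equation}
Cliques are the sets with $k_S=0$.
\item $\F^S$ is the space of vectors indexed by $S$. For $T\subseteq S$, we identify $\F^T$ with the subspace of vectors that vanish outside $T$.
\item For undirected $\G$, $\alpha(\G)$ is the independence number. The fractional clique cover number $\FCC(\G)$ is the least total weight of a nonnegative weighting of the cliques that covers each vertex with weight at least $1$.
\end{itemize}

\section{Main Results}
\label{sec:results}

\subsection{Local Partial Clique Covers}

\begin{theorem}[{\cite[Theorem 8]{AFM}}]\label{thm:main}
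Let $t^\star$ be the optimal value of the linear program
\begin{subequations}\label{eq:LP}
\begin{align}
\min\quad & t \nonumber\\
\mathrm{s.t.}\quad & \sum_{S\in\K}\min\{|S\cap U_v|,\,k_S+1\}\,\rho_S\le t, && v\in V,\label{eq:load}\\
& \sum_{S\in\K:\,v\in S}\rho_S\ge 1, && v\in V,\label{eq:cover}\\
& 0\le\rho_S\le 1, && S\in\K.
\end{align}
\end{subequations}
Then $\Ind(\G)\le t^\star$. More precisely, over every finite field with at least $n$ elements, $\G$ has a vector linear index code of rate $t^\star$, and every integral feasible solution $(\rho,t)$ gives a scalar linear index code of rate $t$.
\end{theorem}

In the printed statement of \cite[Theorem 8]{AFM}, the place of $U_v$ is taken by the out-neighborhood of $v$ in the complement graph. That set must be read as including $v$, since otherwise $t=0$ would be feasible for a complete graph. The set $U_v$ is the one used in the proof in \cite{AFM} and in the original statement \cite[Theorems 3 and 4]{AM}.

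The bound can also be applied inside each set of the cover. Define $R(\G)=1$ if $n=1$. For $n>1$, let $R(\G)$ be the optimal value of \eqref{eq:LP} with $k_S+1$ replaced by $R(\G|_S)$. Here $S$ ranges over the nonempty proper subsets of $V$, so that the recursion is well defined.

\begin{theorem}[{\cite[Theorem 9]{AFM}}]\label{thm:recur}
Over every finite field with at least $n$ elements, $\G$ has a vector linear index code of rate $R(\G)$. In particular, $\Ind(\G)\le R(\G)$.
\end{theorem}

\subsection{Graphs with Small Chromatic Number}

For undirected graphs with few colors, the code of Theorem~\ref{thm:main} is within a constant factor of optimal.

\begin{theorem}[{\cite[Theorem 2]{AFM}}]\label{thm:color}
If $\G$ is undirected and $k$-colorable, with $k\ge2$, then
\[
t^\star\le\FCC(\G)\le\frac k2\,\Ind(\G).
\]
\end{theorem}

\section{Index Code Constructions}
\label{sec:codes}

\subsection{Achievability Scheme (Proof of Theorem~\ref{thm:main})}
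\label{sec:scheme}

Throughout this section, $\F$ is a finite field with $q\ge n$ elements.

\begin{lemma}\label{lem:project}
Given at most $q$ subspaces, each of dimension at most $d$, of a finite-dimensional space $Y$ over $\F$, there is a linear map $Y\to\F^d$ that is injective on each of them.
\end{lemma}

\begin{proof}
We use induction on $\dim Y$. If $\dim Y\le d$, take any injective linear map. Otherwise $Y$ has at least $q^{d+1}-1$ nonzero vectors, while the subspaces together contain at most $q(q^d-1)<q^{d+1}-1$ nonzero vectors. So some nonzero $y$ lies in none of them, and the quotient map $Y\to Y/\langle y\rangle$ is injective on each. Apply the induction hypothesis to their images, and compose the two maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The program \eqref{eq:LP} is feasible and bounded and has integer coefficients, so it has a rational optimal solution. It therefore suffices to turn any rational feasible $(\rho,t)$ into a code of rate $t$.

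Choose a positive integer $\ell$ such that $\ell t$ and all $\ell\rho_S$ are integers, taking $\ell=1$ if the solution is integral. Form a list of blocks $S_1,\dots,S_r$ in which each $S$ appears $\ell\rho_S$ times. By \eqref{eq:cover}, each client $v$ lies in at least $\ell$ blocks. Give $v$ one symbol $x_{j,v}\in\F$ for each block $S_j$ containing it. Write its message in $\ell$ of these symbols and set any others to zero. Let $x_j=(x_{j,v})_{v\in S_j}\in\F^{S_j}$.

\emph{Inner codes.} By \eqref{eq:kS} and Lemma~\ref{lem:project}, for each $j$ there is a linear map $A_j:\F^{S_j}\to\F^{k_{S_j}+1}$ that is injective on $\F^{S_j\cap U_v}$ for every $v\in S_j$.

\emph{Outer code.} For each $v\in V$, consider the following subspace of $Y=\prod_j\F^{k_{S_j}+1}$:
\[
W_v=A_1(\F^{S_1\cap U_v})\times\dots\times A_r(\F^{S_r\cap U_v}).
\]
The image of a linear map has dimension at most that of its domain and at most that of its target. Hence \eqref{eq:load} gives
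\[
\dim W_v\le\sum_{j=1}^r\min\{|S_j\cap U_v|,\,k_{S_j}+1\}\le\ell t.
\]
By Lemma~\ref{lem:project}, there is a linear map $B:Y\to\F^{\ell t}$ that is injective on every $W_v$. The broadcast is
\[
B(A_1x_1,\dots,A_rx_r),
\]
which has rate $\ell t/\ell=t$.

\emph{Decoding.} Fix $v$, and let $z_j\in\F^{S_j\cap U_v}$ be $x_j$ with its coordinates outside $U_v$ replaced by zeros. Client $v$ knows every $x_j-z_j$. By linearity it can subtract their contribution from the broadcast and obtain $Bw$, where $w=(A_1z_1,\dots,A_rz_r)\in W_v$. Since $B$ is injective on $W_v$, this determines $w$. For each block $S_j$ containing $v$, the map $A_j$ is injective on $\F^{S_j\cap U_v}$, so $A_jz_j$ determines $z_j$. As $v\in U_v$, the $v$th coordinate of $z_j$ is $x_{j,v}$. Thus $v$ recovers its whole message.
\end{proof}

\subsection{Recursive Scheme (Proof of Theorem~\ref{thm:recur})}
\label{sec:recur}

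\begin{proof}
We use induction on $n$, with $\F$ fixed. If $n=1$, send the message. If $n>1$, then for each nonempty proper $S\subset V$ the graph $\G|_S$ has a linear code of rate $R(\G|_S)$, and in particular this rate is rational. Running several copies of a code side by side does not change its rate, so we may assume that all these codes have the same message length $m$. Write them as
\[
A_S:(\F^m)^S\to\F^{mR(\G|_S)}.
\]

Take a rational optimal solution $(\rho,t)$ of the program defining $R(\G)$, and choose $\ell$ and $S_1,\dots,S_r$ as in Section~\ref{sec:scheme}. Now let each $x_{j,v}$ lie in $\F^m$, so that messages have $\ell m$ symbols, and put $A_j=A_{S_j}$. The subspaces $W_v=\prod_j A_j\big((\F^m)^{S_j\cap U_v}\big)$ satisfy
\[
\dim W_v\le\sum_{j=1}^r m\min\{|S_j\cap U_v|,\,R(\G|_{S_j})\}\le\ell mt.
\]
Lemma~\ref{lem:project} gives a linear map $B$ into $\F^{\ell mt}$ that is injective on every $W_v$. Broadcast $B(A_1x_1,\dots,A_rx_r)$, at rate $t=R(\G)$.

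As before, client $v$ subtracts what it knows and inverts $B$ on $W_v$ to obtain every $A_jz_j$. Adding the known vector $A_j(x_j-z_j)$ gives $A_jx_j$. If $v\in S_j$, the decoder of the index code $A_j$ then returns $x_{j,v}$.
\end{proof}

\begin{remark*}[Small fields]
The rates $t^\star$ and $R(\G)$ are attained by vector linear codes over every finite field, including $\F_2$. Build the code over an extension with at least $n$ elements, and expand each symbol in a basis over the smaller field. This multiplies the message length and the broadcast length by the same number.
\end{remark*}

\section{Proof of the Approximation Bound}
\label{sec:approx}

The proof of Theorem~\ref{thm:color} in \cite{AFM} uses duality, half-integrality and a rounding step of the kind found in \cite{Hoch}. Averaging over pairs of colors avoids these steps. We use two standard facts. The first is that $\alpha(\G)\le\Ind(\G)$ \cite{BBJK}. The second is K\H{o}nig's theorem \cite{Konig}: a maximum matching in a bipartite graph $H$ has $|V(H)|-\alpha(H)$ edges. Such a matching, together with the unmatched vertices, partitions $H$ into $\alpha(H)$ cliques.

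\begin{proof}[Proof of Theorem~\ref{thm:color}]
Cliques have $k_S=0$, so an optimal fractional clique cover is feasible for \eqref{eq:LP} with $t=\FCC(\G)$. This gives the first inequality.

Fix a proper $k$-coloring. Each of the $\binom k2$ pairs of color classes induces a bipartite graph, which we partition into at most $\alpha(\G)$ cliques. Give a clique weight $1/(k-1)$ for each partition in which it occurs. Every vertex belongs to $k-1$ of the pairs, so it is covered with weight exactly $1$. Hence
\[
\FCC(\G)\le\binom k2\frac{\alpha(\G)}{k-1}=\frac k2\,\alpha(\G)\le\frac k2\,\Ind(\G).\qedhere
\]
\end{proof}

\section{Directions for Further Research}
\label{sec:further}

The number $q$ of subspaces in Lemma~\ref{lem:project} cannot be increased, since no linear map $\F^2\to\F$ is injective on all $q+1$ lines through the origin. The subspaces arising from an index coding instance are special, however. We do not know whether the scalar codes of Theorem~\ref{thm:main} ever require a field of size linear in $n$.

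The argument of Section~\ref{sec:recur} uses nothing about the inner codes except that they are linear index codes over $\F$ of known rates. Any such codes may be placed on the blocks, and the exact value of $\dim W_v$ may be used in place of our estimate. It would be interesting to know whether this freedom leads to better approximation guarantees for natural graph families.

\end{document}
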